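\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}

\title{On Additive Complements That Stay Close Together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove the conjecture of Erd\H{o}s and S\'ark\"ozy that if $a_n/b_n\to1$ and every large integer has the form $a_i+b_j$, then the number of such representations is unbounded. For every $\eps>0$ we construct a counterexample with $\abs{a_n-b_n}\le a_n^{\eps}$. (With $a_n-b_n$ bounded, the conjecture is equivalent to the Erd\H{o}s--Tur\'an conjecture on additive bases.) We also give a much shorter counterexample with $\abs{a_n-b_n}\le\sqrt{a_n}$. Finally, we prove that the Erd\H{o}s--Fuchs theorem, with error term $o(n^{1/4})$, holds for two sequences under the sole assumption $a_n-b_n=o(\sqrt{a_n})$.
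\end{abstract}

\section{Introduction}

Two infinite sets of positive integers $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ are \textit{additive complements} if
\[ r(n)\coloneqq\abs{\{(a,b)\in A\times B: a+b=n\}} \]
is positive for all large $n$. We write $A(x)$ for the number of elements of $A$ that are at most $x$.

In 1941, Erd\H{o}s and Tur\'an conjectured that $r$ is unbounded whenever a set is its own additive complement~\cite{et}. For two unrelated sets nothing of the kind is true. Every integer $n\ge0$ is, in exactly one way, the sum of a number whose nonzero digits are in even positions and a number whose nonzero digits are in odd positions (see de Bruijn~\cite{db}). These two sets are distributed very differently, and Erd\H{o}s and S\'ark\"ozy proposed the following strengthening of the Erd\H{o}s--Tur\'an conjecture. It is Problem 1145 in~\cite{bloom}.

\begin{conjecture}[Erd\H{o}s--S\'ark\"ozy]
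If $A$ and $B$ are additive complements and $a_n/b_n\to1$, then $r$ is unbounded.
\end{conjecture}

We know of no earlier counterexample. We show in Section~\ref{sec:main} that the conjecture fails even under a far stronger hypothesis.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are additive complements $A$ and $B$ such that $r$ is bounded and
\[ \abs{a_n-b_n}\le a_n^{\eps}\qquad\text{for all }n. \]
\end{theorem}

The theorem says nothing about $\eps=0$, which is the Erd\H{o}s--Tur\'an problem itself. Indeed, if $\abs{a_n-b_n}\le H$, then $n$ has at most $\sum_{\abs h\le H}r(n+h)$ representations in each of $A+A$ and $B+B$, so a counterexample would make $A\cup B$ a basis with a bounded representation function.

The construction is explicit, but it has several moving parts. For this reason, we first give in Section~\ref{sec:first} a short counterexample with $\abs{a_n-b_n}\le\sqrt{a_n}$.

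Finally, in Section~\ref{sec:ef}, we show that the classical theorem in this area does survive the passage to two nearby sets. Put $R(x)\coloneqq\sum_{n\le x}r(n)$ and let $c>0$. For $A=B$, the theorem of Erd\H{o}s and Fuchs~\cite{ef}, as sharpened by Jurkat and by Montgomery and Vaughan~\cite{mv}, says that
\begin{equation}\label{eq:ef}
R(n)=cn+o(n^{1/4})
\end{equation}
is impossible (see~\cite{yz,yan} for recent work on one set). In 1980, S\'ark\"ozy proved a version for two sets, weaker by a factor $\sqrt{\log n}$, assuming $a_n-b_n=o(\sqrt{a_n}/\log a_n)$~\cite{sarkozy}. In 2004, Horv\'ath ruled out \eqref{eq:ef} when both $a_n-b_n=o(\sqrt{a_n})$ and $A(x)-B(x)=O(1)$~\cite{horvath}. Dai and Pan traded one of these hypotheses against the other, and could drop the second when $a_n-b_n=o(a_n^{1/4})$~\cite{dp}. We drop it at no cost.

\begin{theorem}\label{thm:ef}
There is an absolute constant $\eps_0>0$ with the following property. If $c>0$ and $\abs{a_n-b_n}\le\eps_0\sqrt{a_n/c}$ for all large $n$, then
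\[ \limsup_{N\to\infty}N^{-3/2}\sum_{n\le N}(R(n)-cn)^2>0. \]
In particular, \eqref{eq:ef} is impossible.
\end{theorem}

\subsection{Windows Near the End of a Set}

Carter, Hunter, and O'Bryant~\cite{cho} improved the Erd\H{o}s--Tur\'an bound for Sidon sets by studying how the number of elements in a sliding window varies. In their proof, the useful information sits at the ends of the set, and an end that escapes windows of one length can be caught by windows of another. Our sets have only a left end, where they are densest. The first thing that windows detect there is that the conjecture is true for differences. The argument is the one Erd\H{o}s gave for infinite Sidon sets~\cite[Chapter II]{hr}; see Erd\H{o}s and Freud~\cite{efr} for related results on two sets.

\begin{proposition}\label{prop:diff}
If $A$ and $B$ are additive complements and $a_n/b_n\to1$, then the number of solutions of $a-b=d$ with $(a,b)\in A\times B$ is not bounded as a function of $d$.
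\end{proposition}

\begin{proof}
For large $x$ we have $A(2x)^2\ge A(x)B(x)\ge x-O(1)$, so eventually $A(x)\ge\sqrt x/2$. Fix $M$, let $T$ be a large integer, and put $w_i\coloneqq A(iT)-A((i-1)T)$. Partial summation and the Cauchy--Schwarz inequality give
\[ \sum_{i\le M}\frac{w_i}{\sqrt i}\ge\frac{\sqrt T}4\sum_{i\le M}\frac1i\qquad\text{and hence}\qquad\sum_{i\le M}w_i^2\ge\frac T{16}\log M. \]
If $a_m$ and $a_n$ lie in the same one of these $M$ windows, then $\abs{a_m-b_n}<2T$, as $T$ is large. So some $d$ occurs at least $(\log M)/64$ times.
\end{proof}

Two sets have distinct sums exactly when they have distinct differences. So no counterexample consists of finitely many translates of a pair with distinct sums, and we are led to use a different digit rule at each scale. The danger is then that $n$ collects one representation from each of the roughly $\log n$ scales in the left end of $B$. We prevent this by using many window lengths at once, one for each scale. The elements of each scale carry a mark, and the window of the matching length that contains $n$ reveals whether the smaller summand has that mark. Thus Sections~\ref{sec:first} and~\ref{sec:main} resemble~\cite{cho} in using several window lengths. Section~\ref{sec:ef} uses the idea of~\cite{cho} in its original setting, the variance of window counts.

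Three other devices are borrowed. Rules in which each digit is either free or determined by lower digits are standard in the theory of tilings~\cite{db,newman}. A digit that records the size of a number appears in Ruzsa's infinite Sidon set~\cite{ruzsasidon}. The three parabolas in Lemma~\ref{lem:block} come from Ruzsa's bases of finite groups~\cite{ruzsajust}.

\section{A First Counterexample}
\label{sec:first}

This section is devoted to the following:

\begin{theorem}\label{thm:first}
There are additive complements with $\abs{a_n-b_n}\le\sqrt{a_n}$ and $r(n)<3\cdot10^{10}$ for all $n$.
\end{theorem}

For an integer $x\ge0$, let $x[p]$ be its decimal digit in \textit{position} $p$, so that $x=\sum_{p\ge0}x[p]10^p$. In this section and the next, intervals consist of integers, and a \textit{window of length $10^q$} is an interval $[z10^q,(z+1)10^q)$. We begin with three observations that both constructions need. The first explains how a mark is seen through a window.

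\begin{lemma}\label{lem:window}
Suppose that $u+v=u'+v'$, $v[p]=5$, and $v'[p]=0$. Then $u[p]\ne u'[p]$. If also $u[p]=u[q]$ and $u'[p]=u'[q]$, then $\abs{v-v'}>10^q$.
\end{lemma}

\begin{proof}
In each sum the carry into position $p$ is $0$ or $1$, so $u[p]-u'[p]$ is $4$, $5$, or $6$ modulo $10$. If $\abs{u-u'}=\abs{v-v'}\le10^q$, then $u$ and $u'$ lie in equal or adjacent windows of length $10^q$, so $u[q]-u'[q]$ is $0$ or $\pm1$ modulo $10$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $X,Y\subseteq[0,M)$, and suppose that $X+Y$ meets every residue class modulo $M$. Then $(X+M\cdot[1,K))+(Y+M\cdot[1,K))$ contains $[3M,KM)$.
\end{lemma}

\begin{proof}
Given $n\in[3M,KM)$, take $x+y\equiv n\pmod M$. Then $(n-x-y)/M\in[2,K)$.
\end{proof}

\begin{lemma}\label{lem:sort}
If $\theta>0$ and there is a bijection $\phi\colon A\to B$ with $\abs{a-\phi(a)}\le\min\{a,\phi(a)\}^\theta$ for all $a$, then $\abs{a_n-b_n}\le a_n^\theta$ for all $n$.
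\end{lemma}

\begin{proof}
Considering $\phi(a_1),\dots,\phi(a_n)$ shows that $b_n\le a_n+a_n^\theta$. Likewise $a_n\le b_n+b_n^\theta$, and we use this when $b_n<a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
For each \textit{level} $j\ge1$, define
\[ \sigma_j(p)\coloneqq\begin{cases}6j+p+(-1)^p&\text{if }0\le p<2j,\\ 2j+p+(-1)^p&\text{if }2j\le p<4j.\end{cases} \]
This is a bijection from $[0,4j)$ to $[4j,8j)$ that reverses parity. For $e\in\{0,1\}$, let $X_j^e$ be the set of $x\in[0,10^{8j})$ such that, for every $p<4j$,
\[ x[p]=\begin{cases}x[\sigma_j(p)]&\text{if }p\equiv e\pmod2,\\ 5&\text{if }p=2j+1-e,\\ 0&\text{otherwise.}\end{cases} \]
The digit $5$ is the mark of level $j$. Put
\[ U_j^e\coloneqq X_j^e+10^{8j}\cdot[1,10^9),\qquad A\coloneqq\bigcup_{j\ge1}U_j^0,\qquad B\coloneqq\bigcup_{j\ge1}U_j^1. \]

These unions are disjoint: consecutive levels differ in position $2j+1-e$, and other levels lie in disjoint ranges. Every window of length $10^{4j}$ in $[10^{8j},10^{8j+9})$ contains exactly one element of $U_j^0$ and one of $U_j^1$. Pairing these, we get $\abs{a_n-b_n}\le\sqrt{a_n}$ from Lemma~\ref{lem:sort}.

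In an element of $X_j^e$, each digit in a position $p\not\equiv e\pmod 2$ is either a constant or a copy of a lower digit. So the lowest position in which two elements of $X_j^e$ differ has the parity of $e$. In other words, the largest power of $10$ dividing their difference has an exponent of that parity. It follows that the sums in $X_j^e+X_k^{1-e}$ are distinct for all $j,k$, and that the $10^{8j}$ sums in $X_j^0+X_j^1$ are distinct modulo $10^{8j}$. By Lemma~\ref{lem:cover}, $A+B$ contains every $[3\cdot10^{8j},10^{8j+9})$, and hence all large integers.

To bound $r(n)$, write a representation as $n=u+v$ with $u\in U_j^e$, $v\in U_k^{1-e}$, and $k\le j$. There are two choices of $e$, and at most two of $j$ because $10^{8j}\le n<2\cdot10^{8j+9}$. Fix both. A single $k$ gives at most $2\cdot10^9$ representations: there are fewer than $10^9$ choices of $\floor{v/10^{8k}}$, then at most two of $\floor{u/10^{8j}}$, and then the rest is unique.

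We examine the left end in two ranges. If $k\le j/2$, then $v<10^{4j+9}$, so $u$ lies in one of at most $10^9+1$ windows of length $10^{4j}$. All these $k$ together therefore give at most $10^9+1$ representations.

In the range $j/2<k\le j-2$, we claim that only one level can occur. Suppose that $n=u+v=u'+v'$ with $u,u'\in U_j^e$, $v\in U_k^{1-e}$, $v'\in U_l^{1-e}$, and $j/2<l<k\le j-2$. Let $p\coloneqq2k+e$ and $q\coloneqq\sigma_j(p)$. Since $p<2j<4l$, we have $v[p]=5$ and $v'[p]=0$. Also $u[p]=u[q]$ and $u'[p]=u'[q]$, where
\[ q\ge6j+2k\ge8k+12. \]
As $\abs{v-v'}<10^{8k+9}$, this contradicts Lemma~\ref{lem:window}.

Counting also $k=j-1$ and $k=j$, we find $r(n)\le4\,(10^9+1+3\cdot2\cdot10^9)<3\cdot10^{10}$.
\end{proof}

No attempt was made to optimize the constant.

\section{Closer Sequences}
\label{sec:main}

In the previous section, the two sets agreed on the upper half of their digits, and the lower half was spent keeping the sums distinct. To prove Theorem~\ref{thm:main}, we may spend only a small fraction of the digits in this way. We fill most of the others with a bounded number of long blocks, in each of which $A$ and $B$ use the \emph{same} basis of a cyclic group. The price is that a block cannot be split into even and odd positions, and most of the extra work goes into finding a substitute for parity.

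\subsection{A Basis for One Block}

Write the elements of $[0,Q^2)$ as $x+Qy$ with $x,y\in[0,Q)$. A \textit{line} is a subset obtained by fixing either $x$ or $y$.

\begin{lemma}\label{lem:block}
There is an absolute constant $C$ such that for each $Q\ge100$ there is a set $\Pi\subseteq[0,Q^2)$ with the following properties. For every integer $n$, the congruence $z+z'\equiv n\pmod{Q^2}$ has between $1$ and $C$ solutions with $z,z'\in\Pi$, and at most $C$ solutions with $z\in\Pi$ and $z'$ in any given line.
\end{lemma}

\begin{proof}
By the prime number theorem for progressions, there is a prime $p\equiv3\pmod8$ with $11\le p\le Q/2$ and $Q/p=O(1)$. Let $\Gamma\subseteq\mathbb F_p^2$ be the union of the parabolas $y=kx^2$ for $k\in\{3,4,6\}$, and let $\Pi$ consist of those $x+Qy$ for which $(x,y)$ reduces to a point of $\Gamma$.

The representations of $(u,v)$ as $(x,kx^2)+(x',lx'^2)$ correspond to the solutions of
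\[ ((k+l)x-lu)^2=(k+l)v-klu^2. \]
Since $p\nmid k+l$, each point has at most $18$ representations in $\Gamma+\Gamma$. For $(k,l)=(3,6)$ and $(4,4)$, the right side is $9(v-2u^2)$ and $8(v-2u^2)$. One of these is a square, because $2$ is not. So $\Gamma+\Gamma=\mathbb F_p^2$.

The interval $J\coloneqq[p-1,2Q-p)$ has more than $Q$ elements, so $n\equiv u+Qv\pmod{Q^2}$ for some $u,v\in J$. For $u\in J$, there are at least $p$ consecutive $x$ with both $x$ and $u-x$ in $[0,Q)$, and likewise for $v$. Hence a representation of $(u,v)$ in $\Gamma+\Gamma$ lifts to a solution in $\Pi$. Conversely, $n$ leaves at most four possibilities for $(x+x',y+y')$, and each point of $\Gamma$ has $O(1)$ lifts.

Finally, every line contains $O(1)$ elements of $\Pi$, and if $z'$ runs over a line, then $n-z'$, reduced modulo $Q^2$, stays within two lines.
\end{proof}

\subsection{The Construction}

Fix $0<\eps\le1/2$ and put $\delta\coloneqq\eps/100$. For the rest of this section, implied constants depend only on $\eps$.

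\subsubsection{Blocks and Colors}

Divide the positions into \textit{blocks} $S_i\coloneqq[P_i,P_{i+1})$, where
\[ P_0\coloneqq0,\qquad h_i\coloneqq\floor{\delta P_i}+1,\qquad P_{i+1}\coloneqq P_i+4h_i. \]
Let $\Pi_i$ be the set given by Lemma~\ref{lem:block} for $Q=10^{2h_i}$; we view it as a set of ways to fill $S_i$ with digits. The \textit{base color} $\chi(p)$ is $0$ if $p$ is in the lower half of its block and $1$ if it is in the upper half. Fixing the digits of one half-block gives a line.

The two colors will replace the two parities. But an initial segment of positions usually has too many of color $0$, and to restore the balance we recolor some low positions as the numbers grow. List the positions of base color $0$ in increasing order as $f_0,g_0^0,f_1,g_1^0,\dots$, and those of base color $1$ as $g_0^1,g_1^1,\dots$. We say that $f_m$, $g_m^0$, and $g_m^1$ have \textit{rank} $m$.

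\textit{Step} $t\ge0$ consists of the positions $2t$ and $2t+1$. If
\[ 2t=P_i+2ch_i+2m\qquad\text{with }c\in\{0,1\}\text{ and }0\le m<h_i, \]
then we say that the step has color $c$ and rank $m$, and we define
\[ \pi(2t)\coloneqq f_m,\qquad\pi(2t+1)\coloneqq g_m^{1-c}. \]

Level $j$ will use the steps $t<j$. Call $p$ \textit{active} at level $j$ if $p=\pi(q)$ for some $q<2j$, and let $\sigma_j(p)$ be the largest such $q$. The \textit{color at level $j$} is
\[ \chi_j(p)\coloneqq\begin{cases}1-\chi(\sigma_j(p))&\text{if $p$ is active at level $j$,}\\ \chi(p)&\text{otherwise.}\end{cases} \]
Thus $g_m^e$ always has color $e$. The steps of rank $m$ have colors $0,1,0,1,\dots$ in turn, so
\begin{equation}\label{eq:next}
\chi_j(f_m)\text{ is the color of the first step $t\ge j$ of rank $m$.}
\end{equation}
We also have
\begin{equation}\label{eq:balance}
\abs{\{p<2j:\chi_j(p)=0\}}=j
\end{equation}
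whenever all the active positions lie below $2j$. Indeed, let $0\le m<h_i$. If $2j=P_i+2m$, then $P_i/2+2m$ positions below $2j$ have base color $0$, and exactly $f_0,\dots,f_{m-1}$ are recolored. If $2j=P_i+2h_i+2m$, then $P_i/2+2h_i$ have base color $0$, and exactly $f_m,\dots,f_{h_i-1}$ are recolored.

\subsubsection{The Digit Rules}

Given $j$, let $i$ be the index with $2j\in S_i$. We use only the levels $j\ge j_0$, where $j_0$ is so large that $4\le h_{i-1}\le h_i\le3\delta j$ and $\delta j\ge9$ for all of them. Let $L_j$ be the largest block boundary that is at most $\eps j$. Then
\[ L_j\ge100\delta j-4h_i\ge29h_i\qquad\text{and}\qquad P_{i-1}\ge2j-8h_i\ge j>L_j. \]
At level $j$, the positions in $[0,L_j)$ are \textit{low}, those in $[P_{i-1},2j)$ are \textit{high}, and the blocks in between are \textit{middle} blocks. There are $O(1)$ middle blocks, since the block boundaries grow geometrically.

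Every position of rank less than $h_i$ is among the first $2h_i$ of its base color, so it is low. This includes all active positions. It also includes $\pi(2j+4)$ and $\pi(2j+5)$, which we call the \textit{marked} positions of level $j$. Next, $\pi(S_{i-1})$ is the set of all positions of rank less than $h_{i-1}$, and it contains the images of the earlier blocks. Therefore
\begin{equation}\label{eq:active}
\text{every $p<h_{i-1}$ is active, and $\sigma_j(p)$ is high for every active $p$.}
\end{equation}

There are at most $4h_i$ high positions of each color, and at least $12h_i$ inactive low positions of each color. So we can extend the injection $\sigma_j$ to a bijection from a set $D_j$ of low positions onto the set of high positions, in such a way that $\chi_j(\sigma_j(p))=1-\chi_j(p)$ for all $p\in D_j$.

For $e\in\{0,1\}$, let $X_j^e$ be the set of $x\in[0,100^j)$ that obey these rules:
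\begin{itemize}
\item If $p$ is low and $\chi_j(p)=1-e$, then $x[p]=5$ if $p$ is marked and $x[p]=0$ if not.
\item If $p\in D_j$ and $\chi_j(p)=e$, then $x[\sigma_j(p)]=x[p]$.
\item The digits of $x$ in each middle block $S_{i'}$ form an element of $\Pi_{i'}$.
\end{itemize}
So, outside the middle blocks, the digits of color $e$ are free, and each digit of color $1-e$ is either a constant or a copy of a digit in a lower block. Put
\[ U_j^e\coloneqq X_j^e+100^j\cdot[1,1000),\qquad A\coloneqq\bigcup_{j\ge j_0}U_j^0,\qquad B\coloneqq\bigcup_{j\ge j_0}U_j^1. \]
Note that $U_j^e\subseteq[10^{2j},10^{2j+3})$.

\begin{lemma}\label{lem:marks}
Let $k,l\ge j_0$ and $e\in\{0,1\}$. Suppose either that $l=k+1$, or that $l<k$ and the steps $l,\dots,k+2$ lie in one half-block. Then there is a marked position $p$ of level $k$ such that $x[p]=5$ for all $x\in U_k^e$ and $x[p]=0$ for all $x\in U_l^e$.
\end{lemma}

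\begin{proof}
Let step $k+2$ have rank $m$ and color $c$, so that the marked positions of level $k$ are $f_m$ and $g_m^{1-c}$. They are low at both levels. No other step from $\min\{k,l\}$ to $k+3$ has rank $m$, because the steps of a half-block have distinct ranks, as do any four consecutive steps in this range. So neither position is marked at level $l$, and by \eqref{eq:next} their colors are $c$ and $1-c$ at both levels. Take the one of color $1-e$.
\end{proof}

\subsection{Counting Representations}

As before, we treat a single pair of levels first, and then the whole left end.

\begin{lemma}\label{lem:pair}
If $j_0\le k\le j$, then each $n$ has $O(1)$ representations $n=u+v$ with $u\in U_j^e$ and $v\in U_k^{1-e}$.
\end{lemma}

\begin{proof}
There are fewer than $1000$ choices of $\floor{v/100^k}$, and then at most two of $\floor{u/100^k}$. Fix these, so that all digits of $u$ and $v$ in positions $2k$ and above are known. We recover the remaining digits one block at a time, from the bottom. When we reach a block, we know the carry into it, and hence the sum of the contents of $u$ and $v$ in that block, modulo the corresponding $Q^2$.

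Let $p<2k$ be in the current block. We make two claims:
\begin{itemize}
\item If the block is not a middle block of level $k$, then $v[p]$ is known unless $\chi_k(p)=1-e$.
\item If the block is not a middle block of level $j$, then $u[p]$ is known unless $\chi_k(p)=e$.
\end{itemize}
The first is immediate from the rules. For the second, the rules show that $u[p]$ is known unless $\chi_j(p)=e$. If $\chi_j(p)=e\ne\chi_k(p)$, then $p$ was recolored between the two levels, so it is active at level $j$ with $\sigma_j(p)\ge2k$. In that case $u[p]=u[\sigma_j(p)]$ is known as well.

If the block is a middle block of neither level, then in each position at most one of the two digits is unknown, so there is at most one way to fill it. If it is a middle block of both, there are at most $C$ ways by Lemma~\ref{lem:block}. If it is a middle block of exactly one, then it lies above the low positions of level $k$, as $L_k\le L_j$, and so $\chi_k=\chi$ on it. The content of the other summand is then confined to a line, and again there are at most $C$ ways. The two levels have $O(1)$ middle blocks in total.
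\end{proof}

\begin{lemma}\label{lem:end}
For each $j\ge j_0$, each $n$ has $O(1)$ representations $n=u+v$ with $u\in U_j^e$ and $v\in\bigcup_{j_0\le k\le j}U_k^{1-e}$.
\end{lemma}

\begin{proof}
Let $2j\in S_i$. First suppose $v<10^{h_{i-1}}$. Then $u$ lies in one of two windows of length $10^{P_{i-1}}$. The window determines the high digits of $u$, and so by \eqref{eq:active} it determines $u$ modulo $10^{h_{i-1}}$. This determines $v$. Hence there are at most two such representations.

In every other representation, the level $k$ of $v$ satisfies $2k+3>h_{i-1}\ge\delta j$, so $k\ge\delta j/3$. The steps in $[\delta j/3,j]$ meet $O(1)$ half-blocks. By Lemma~\ref{lem:pair}, it is enough to show that only $O(1)$ of the levels $k$ that occur have step $k$ in a given half-block. Discard the $k$ that are among the last two steps of the half-block, and those with $k\ge j-2$. We claim that at most one level is left.

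Otherwise, $n=u+v=u'+v'$ with $u,u'\in U_j^e$, $v\in U_k^{1-e}$, and $v'\in U_l^{1-e}$, where $l<k\le j-3$ and the steps $l,\dots,k+2$ lie in one half-block. Lemma~\ref{lem:marks} gives $p\in\{\pi(2k+4),\pi(2k+5)\}$ with $v[p]=5$ and $v'[p]=0$. This position is active at level $j$, and $q\coloneqq\sigma_j(p)\ge2k+4$. If $\chi_j(p)=1-e$, then $u[p]=u'[p]$. If $\chi_j(p)=e$, then $u[p]=u[q]$ and $u'[p]=u'[q]$, while $\abs{v-v'}<10^{2k+3}<10^q$. Both cases contradict Lemma~\ref{lem:window}.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $j$ is the larger of the two levels in a representation of $n$, then $100^j\le n<2000\cdot100^j$, which allows at most two values of $j$. So $r$ is bounded by Lemma~\ref{lem:end}.

Next, $X_j^0+X_j^1$ meets every residue class modulo $100^j$. To see this, choose the two summands from the bottom up. In a low or high position, one digit is already determined and the other is free, so their sum can be matched to the target. In a middle block, use Lemma~\ref{lem:block}. By Lemma~\ref{lem:cover}, $A+B$ contains all large integers.

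Finally, the unions defining $A$ and $B$ are disjoint, by Lemma~\ref{lem:marks} for consecutive levels and by size for the others. Let $\lambda_e$ and $\eta_e$ be the numbers of low and high positions of color $e$ at level $j$. Each middle block is balanced, so \eqref{eq:balance} gives $\lambda_0+\eta_0=\lambda_1+\eta_1$. Consider a window of length $10^{L_j}$ in $[10^{2j},10^{2j+3})$. If its middle digits break the third rule, then it meets neither $U_j^0$ nor $U_j^1$. Otherwise it contains exactly $10^{\lambda_e-\eta_{1-e}}$ elements of $U_j^e$, and this number is the same for $e=0$ and $e=1$. So we can match $U_j^0$ with $U_j^1$ inside these windows. As $10^{L_j}\le(100^j)^{\eps}$, Lemma~\ref{lem:sort} finishes the proof.
\end{proof}

\section{The Erd\H{o}s--Fuchs Theorem for Two Sets}
\label{sec:ef}

We turn to Theorem~\ref{thm:ef}. In this section intervals are real, and the constants implied by $\ll$ are absolute, while $O$ and $o$ may depend on all fixed data.

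Suppose that the conclusion of the theorem fails, where $\eps_0\le1$ is to be chosen. Multiply both sets by $c$; from now on they are sets of reals, and $R(x)$ counts the pairs with $a+b\le x$. With $E(x)\coloneqq R(x)-x$ and $\Delta(x)\coloneqq A(x)-B(x)$, our assumptions become
\begin{equation}\label{eq:hyp}
\abs{a_n-b_n}\le\eps_0\sqrt{a_n}\ \text{ for large $n$},\qquad\int_0^XE(x)^2\,dx=o(X^{3/2}).
\end{equation}
Since $R$ is increasing, \eqref{eq:hyp} gives $R(x)=O(x)$. For large $x$ we have $A(x)^2\le A(x)B(2x)\le R(3x)$, and similarly for $B$. Hence $A(x)$ and $B(x)$ are $O(\sqrt x)$, and
\begin{equation}\label{eq:delta}
\int_0^X\abs{\Delta(x)}\,dx\le\sum_{\min\{a_n,b_n\}\le X}\abs{a_n-b_n}=O(X).
\end{equation}

Let $\mu$ be the counting measure of $A$, and let $\mu_0$ have density $(\pi y)^{-1/2}$ on $(0,\infty)$. Using the smooth window $K(x)\coloneqq(\sin(x/2)/(x/2))^2$, define
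\[ V(N,T)\coloneqq\int_{-\infty}^\infty\left(\int K\left(\frac{x-y}T\right)e^{-y/N}\,d(\mu-\mu_0)(y)\right)^2dx. \]
This is the analogue of the variance term of~\cite{cho}, with the constant mean replaced by a profile that accounts for the dense left end.

\begin{lemma}\label{lem:variance}
We have $A(x)\sim2\sqrt{x/\pi}$. Moreover, if $T$ is large and $N\ge T$, then
\[ V(N,T)\ll\int_0^\infty\left(\frac{E(x)^2}T+\Delta(x)^2\right)e^{-2x/N}\,dx. \]
\end{lemma}

\begin{proof}
For $s=\sigma+it$ with $\sigma>0$, let $f(s)\coloneqq\sum_ne^{-a_ns}$ and $g(s)\coloneqq\sum_ne^{-b_ns}$, and let $\widehat E$ and $\widehat\Delta$ denote Laplace transforms. Then $fg=1/s+s\widehat E$ and $f-g=s\widehat\Delta$. So $F\coloneqq\sqrt s\,(f+g)/2$ satisfies
\begin{equation}\label{eq:F}
F^2=1+s^2\widehat E+\tfrac14s^3\widehat\Delta^2,\qquad f=s^{-1/2}F+\tfrac12s\widehat\Delta.
\end{equation}
By \eqref{eq:hyp} and \eqref{eq:delta}, $\widehat E=O(\sigma^{-5/4})$ and $\widehat\Delta=O(\sigma^{-1})$ for $\sigma\le1$. Hence $F^2\to1$ as $s\to0$ in the sector $\abs t\le\sigma$. Since $F$ is continuous and is positive on the real axis, $F\to1$ there. In particular $f(\sigma)\sim\sigma^{-1/2}$, and Karamata's Tauberian theorem~\cite[XIII.5]{feller} gives $A(x)\sim\sqrt x/\Gamma(3/2)$.

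Now take $s=1/N+it$ with $\abs t\le1/T$. Let $E^*(t)$ and $\Delta^*(t)$ be the suprema of $\abs{\widehat E(\sigma+it)}$ and $\abs{\widehat\Delta(\sigma+it)}$ over $\sigma\ge1/N$. We claim that
\[ \abs{F(s)-1}\ll\eta\coloneqq\abs s^2E^*(t)+\abs s^{3/2}\Delta^*(t). \]
By \eqref{eq:F}, $\abs{F(s)^2-1}\le\eta+\eta^2$. If $\eta\ge1/10$, the claim follows from $\abs{F(s)}\le1+\eta$. If $\eta<1/10$, it is enough to show that $\re F(s)>0$, since then $\abs{F(s)+1}\ge1$. We know this in the sector. If $s$ is outside the sector, join it to $\abs t+it$ by a horizontal segment. The points of the segment have modulus at most $\sqrt2\abs s$, so $\abs{F^2-1}\le2\eta+\eta^2<1$ along it. Thus $\re F$ does not vanish on the segment, and the claim is proved.

It follows from \eqref{eq:F} that $\abs{f(s)-s^{-1/2}}\ll T^{-3/2}E^*(t)+T^{-1}\Delta^*(t)$. The Laplace transform of $\mu_0$ is $s^{-1/2}$, and the Fourier transform of $K$ is $2\pi\max\{0,1-\abs t\}$. So Plancherel's theorem gives
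\[ V(N,T)\ll T^2\int_{-1/T}^{1/T}\abs{f(s)-s^{-1/2}}^2\,dt\ll\int_{-\infty}^\infty\left(\frac{E^*(t)^2}T+\Delta^*(t)^2\right)dt. \]
Finally, the Hardy--Littlewood maximal theorem for $H^2$ of a half-plane~\cite[Chapter II]{garnett} says that $\int E^*(t)^2\,dt\ll\int_0^\infty E(x)^2e^{-2x/N}\,dx$, and likewise for $\Delta$.
\end{proof}

The term $\Delta^2$ is the one that a hypothesis on $A(x)-B(x)$ would control. Instead, we control it with a second window length. If $\Delta$ is large, then $A$ is crowded into short windows, and this produces more variance in long windows than the lemma allows.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Fix a small $\tau\in(0,1)$ and a large integer $L$, and put $\eps_0\coloneqq\tau/(4L+2)$. The two window sizes are $T\coloneqq\tau\sqrt N$ and $H\coloneqq2\eps_0\sqrt N=T/(2L+1)$. Write
\[ A^{(T)}(x)\coloneqq\abs{A\cap[x-T,x+T)},\qquad G(N)\coloneqq\frac1N\int_N^{2N}A^{(T)}(x)^2\,dx. \]
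Since $A^{(T)}(x)$ is an integer, Lemma~\ref{lem:variance} gives, for large $N$,
\begin{equation}\label{eq:lower}
G(N)\ge\frac TN(A(2N)-A(N))\ge\frac\tau3.
\end{equation}

Let $N$ be large and $x\in[N,2N]$. Each $n$ that contributes to $\Delta(x)$ has $x$ between $a_n$ and $b_n$, so $\abs{\Delta(x)}\le A^{(H)}(x)$. Also $A^{(T)}(x)=\sum_{\abs i\le L}A^{(H)}(x+2iH)$, and every $y\in[N,2N]$ has $y-2iH\in[N,2N]$ for at least $L$ of these $i$. Squaring and dropping the cross terms, we get
\begin{equation}\label{eq:two}
\int_N^{2N}\Delta(x)^2\,dx\le\int_N^{2N}A^{(H)}(x)^2\,dx\le\frac{NG(N)}L.
\end{equation}

For the same $x$, we have $A^{(T)}(x)\ll\int K((x-y)/T)e^{-y/N}\,d\mu(y)$. Splitting at $y=N/2$ shows that the corresponding integral against $\mu_0$ is $\ll TN^{-1/2}+(T/N)^2N^{1/2}\ll\tau$. Therefore $G(N)\ll\tau^2+V(N,T)/N$. Now apply Lemma~\ref{lem:variance}. The term involving $E$ is $o(N)$ by \eqref{eq:hyp}, and we use \eqref{eq:two} on each large dyadic interval. Writing $G_i\coloneqq G(2^i)$ and $w_u\coloneqq2^u\exp(-2^{u+1})$, we obtain
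\begin{equation}\label{eq:rec}
G_i\le C_0\tau^2+\frac{C_0}L\sum_{l\ge0}w_{l-i}G_l+o(1)\qquad(i\to\infty),
\end{equation}
where $C_0$ is absolute. Choose $L\ge2C_0\sum_{u\in\mathbb Z}w_u4^{\max\{0,u\}}$.

Trivially $G_l=O(2^l)$, so $M_i\coloneqq\sup_{l\ge0}G_l4^{-\max\{0,l-i\}}$ is finite. Applying \eqref{eq:rec} to each term of this supremum gives $M_i\le O(1)+M_i/2$, uniformly in $i$. So the sequence $G_i$ is bounded, and we may take the upper limit $\Lambda$ in \eqref{eq:rec} to get $\Lambda\le C_0\tau^2+\Lambda/2$. With \eqref{eq:lower}, this says $\tau/3\le2C_0\tau^2$, which is false once $\tau<1/(6C_0)$.
\end{proof}

Theorem~\ref{thm:ef} applies to the sets of Theorem~\ref{thm:main} when $\eps<1/2$. So the Erd\H{o}s--Fuchs theorem tolerates moving each element of one summand by a small multiple of the average gap, whereas no proof of the Erd\H{o}s--Tur\'an conjecture can tolerate moving it by $a_n^\eps$. Our bound on $r$ is exponential in the number of middle blocks, which is of order $\eps^{-1}\log(1/\eps)$, and we see no way to make it independent of $\eps$. Are there additive complements with $r$ bounded and $\abs{a_n-b_n}\le n^{o(1)}$?

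\end{document}
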